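# Compact commutators with XMO symbols: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao, Xue, Yang and Yuan proved that a bilinear Calderón–Zygmund operator whose kernel decays like $\rho^{-2n-2}$ has compact commutators with all XMO functions on weighted Lebesgue spaces. We replace their hypothesis by a necessary and sufficient condition, valid for every multilinear operator with the usual weighted bounds. We deduce the exact decay threshold, which is a Dini condition, and classify the Coifman–Meyer multipliers whose compact commutators characterize XMO. We also prove distance formulas for XMO and MMO. These results settle both problems left open in their paper.

## 1. Introduction

### 1.1. Setting

Functions on $\mathbb R^n$ are complex valued, cubes are axis-parallel, and $B_R=\{|x|<R\}$. We write $\langle f\rangle_Q$ for an average and $O(f;Q)=\langle|f-\langle f\rangle_Q|\rangle_Q$. Put
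$$\mathcal B=\{b\in C^\infty:\ \partial^\alpha b(x)\to0\text{ as }|x|\to\infty\text{ for all }\alpha\ne0\},\qquad \mathcal A=\mathcal B\cap L^\infty .$$
The spaces CMO, MMO and XMO are the BMO closures of $C_c^\infty$, $\mathcal A$ and $\mathcal B\cap\mathrm{BMO}$, respectively. Let $\mathcal X$ consist of all $b\in L^1_{\rm loc}$ such that

- **(V1)** $\sup_{\ell(Q)\le a}O(b;Q)\to0$ as $a\to0$;
- **(V2)** $O(b;Q+x)\to0$ as $|x|\to\infty$, for each cube $Q$.

Clearly $\mathcal B\subset\mathcal X$. The function $(1+|x|^2)^{1/4}$ shows that $\mathcal X\not\subset\mathrm{BMO}$.

Fix $m\ge1$. Given exponents $1<p_1,\dots,p_m<\infty$ and weights $w_1,\dots,w_m$, put
$$1/p=\sum_i1/p_i,\qquad w=\prod_iw_i^{p/p_i},\qquad v_i=w_i^{1-p_i'}.$$
We call $W=(\vec p,\vec w)$ a *datum* if $\vec w\in A_{\vec p}$, that is,
$$[W]=\sup_Q\langle w\rangle_Q^{1/p}\prod_i\langle v_i\rangle_Q^{1/p_i'}<\infty .$$
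The case $p<1$ is allowed. Write $X_i=L^{p_i}(w_i)$ and $Y=L^p(w)$, and let $\|S\|_W$ be the quasi-norm of an $m$-linear map $S:\prod X_i\to Y$. We say that $S$ is *compact on $W$* if it maps the product of the unit balls into a compact set. Let $W_0$ be the unweighted datum with all $p_i=2m$, so that $p=2$.

Put $\rho=\rho(x,\vec y)=\sum_i|x-y_i|$. A *Calderón–Zygmund operator* (CZO) [GT] is an $m$-linear operator, bounded on $W_0$, such that
$$T\vec f(x)=\int K(x,\vec y)\prod_if_i(y_i)\,d\vec y\qquad\text{for }f_i\in L^\infty_c\text{ and a.e. }x\notin\bigcap_i\operatorname{supp}f_i .$$
Here $|K|\lesssim\rho^{-mn}$, and for some $\delta>0$, moving any one variable by $h$ with $|h|\le\rho/(2m)$ changes $K$ by at most $C|h|^\delta\rho^{-mn-\delta}$. The commutator in slot $j$ is
$$[b,T]_j\vec f=b\,T\vec f-T(f_1,\dots,bf_j,\dots,f_m).$$

A *Coifman–Meyer symbol* is a smooth function $\sigma$ on $\mathbb R^{mn}\setminus\{0\}$ with $|\partial^\alpha\sigma(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. We write $T_\sigma$ for its $m$-linear Fourier multiplier.

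### 1.2. Previous results

For $b\in\mathrm{CMO}$, commutators of CZOs are compact. This is due to Uchiyama [U] in the linear case and to Bényi and Torres [BT] in the bilinear case. Weights were treated in [BDMT], and all data by Cao, Olivo and Yabuta [COY]. For homogeneous kernels such as those of the Riesz transforms, CMO is also necessary [U, CCHTW].

Motivated by the linear $L^2$ theorem of Cordes [Co] for bounded symbols, Torres and Xue [TX] introduced MMO and XMO. They proved unweighted compactness for $m=2$ and $b\in\mathrm{XMO}$ when $|K|+|\nabla K|\lesssim\rho^{-2n-3}$ for $\rho>1$. Tao, Xue, Yang and Yuan [TXYY, Theorems 1.2 and 1.4] then proved:

1. $\mathrm{XMO}=\mathcal X\cap\mathrm{BMO}$.
2. If $T$ is a bilinear CZO with $|\nabla K|\lesssim\rho^{-2n-1}$, and $|K|\lesssim\rho^{-2n-2}$ for $\rho>1$, then $[b,T]_j$ is compact on every datum for every $b\in\mathrm{XMO}$.

To my knowledge, the second statement is the best previous result for XMO symbols. Further oscillation descriptions of XMO are given in [FSTY].

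Two problems were left open. The first is to find operators whose commutators are compact exactly when $b\in\mathrm{XMO}$ [TXYY, Remark 1.5(iv)]. The second is to characterize MMO by mean oscillations [TXYY, Remark 2.6], [TYY, Question 5.6].

In coarse geometry, essential commutation of a linear operator with *bounded* slowly oscillating functions is known to correspond to Roe's notion of quasi-locality. See Špakula–Tikuisis [ST] for Hilbert spaces and Špakula–Zhang [SZ] for $\ell^p$ spaces. We adapt that notion.

### 1.3. New results

Call an $m$-linear operator $T$ on $(L_c^\infty)^m$ *admissible* if $\|T\|_W\le\Phi_{\vec p}([W])$ for all data, with $\Phi_{\vec p}$ finite and nondecreasing. No kernel is assumed. All CZOs are admissible.

With the slot $j$ fixed, write $uSv$ for the operator $\vec f\mapsto u\,S(f_1,\dots,vf_j,\dots,f_m)$, where $u,v$ are functions. Define
$$\eta_W(R)=\sup\{\|1_ET1_F\|_W:\ E,F\text{ measurable},\ \operatorname{dist}(E,F\cup\{0\})\ge R\}.$$
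We call $T$ *quasi-local* in slot $j$ if $\eta_W(R)\to0$ as $R\to\infty$.

**Theorem A (the operators).** *Let $T$ be admissible, and fix $j$ and $W$. The following are equivalent.*

*(a) $[b,T]_j$ is compact on $W$ for every $b\in\mathrm{XMO}$.*

*(b) $[b,T]_j$ is compact on $W$ for every $b\in\mathcal A$.*

*(c) $[b,T]_j$ is compact on $W$ for every $b\in C_c^\infty$, and $T$ is quasi-local in slot $j$.*

*Quasi-locality does not depend on $W$. For a CZO it does not depend on $j$ either, and it is by itself equivalent to (a).*

For nonincreasing $\varepsilon:[1,\infty)\to(0,\infty)$, let $\mathrm{CZ}(\varepsilon)$ be the class of CZOs with $|K|\lesssim\varepsilon(\rho)\rho^{-mn}$ for $\rho\ge1$.

**Theorem B (sharp decay).**

*(i) If $\int_1^\infty\varepsilon(t)\,dt/t<\infty$, then $[b,T]_j$ is compact on every datum for all $T\in\mathrm{CZ}(\varepsilon)$ and $b\in\mathrm{XMO}$. If the integral diverges, there is a Coifman–Meyer multiplier in $\mathrm{CZ}(\varepsilon)$ for which this fails in every slot and on every datum.*

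*(ii) If $\int_1^\infty\varepsilon(t)\,dt<\infty$, the same compactness holds for all $b\in\mathcal X$. If this integral diverges, compactness on $W_0$ fails for some $T\in\mathrm{CZ}(\varepsilon)$ and $b\in\mathcal X$.*

Thus the decay $\rho^{-2n-2}$ in [TXYY] can be replaced by $\rho^{-2n}(\log(e+\rho))^{-s}$ exactly when $s>1$. Under the original decay, the requirement $b\in\mathrm{BMO}$ can be dropped.

Call a CZO *locally nondegenerate* in slot $j$ if there are $c_0,r_0>0$ such that, for all $z\in\mathbb R^n$ and $0<r\le r_0$, some $(x,\vec y)$ satisfies
$$z\in\{x,y_j\},\qquad\rho(x,\vec y)\ge r,\qquad|K(x,\vec y)|\ge c_0r^{-mn}.$$
This is a small-scale version of Hytönen's condition [H].

**Theorem C (the symbols).** *Fix $j$ and $W$, and let $b$ be measurable.*

*(i) If $T$ is a CZO, locally nondegenerate in slot $j$, and $[b,T]_j$ is compact on $W$, then $b\in\mathcal X$.*

*(ii) $b\in\mathrm{XMO}$ if and only if $[b,T]_j$ is compact on $W$ for every quasi-local CZO $T$.*

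*(iii) For every quasi-local CZO, some smooth function outside BMO has compact commutators with it in all slots and on all data.*

This answers the first problem. If $T$ is quasi-local and locally nondegenerate, and $b\in\mathrm{BMO}$, then $[b,T]_j$ is compact if and only if $b\in\mathrm{XMO}$. By Theorem A and (iii), no single CZO gives this equivalence without the assumption $b\in\mathrm{BMO}$. By (ii), the whole quasi-local class does.

**Theorem D (multipliers).** *Let $\sigma$ be a Coifman–Meyer symbol. Fix $j$ and $W$, and put $\mathcal K=\{b\in\mathrm{BMO}:[b,T_\sigma]_j\text{ is compact on }W\}$.*

*(i) $\mathcal K\supset\mathrm{XMO}$ if and only if $\lim_{\xi\to0}\sigma(\xi)$ exists.*

*(ii) $\mathcal K\subset\mathrm{XMO}$ if and only if no sequence $\sigma(\lambda_k\,\cdot)$ with $\lambda_k\to\infty$ converges pointwise on $\mathbb R^{mn}\setminus\{0\}$ to a constant. In that case $T_\sigma$ is locally nondegenerate.*

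For example, let $\xi^1$ be one coordinate of $\xi\in\mathbb R^{mn}$ and put
$$\sigma(\xi)=\xi^1(1+|\xi|^2)^{-1/2}.\tag{1}$$
Both conditions hold and the kernel decays rapidly. By Theorems B and C, a measurable $b$ has a compact commutator with this multiplier exactly when $b\in\mathcal X$.

Finally, for $f\in\mathrm{BMO}$ put
$$\Delta(f)=\lim_{a\to0}\sup_{\ell(Q)\le a}O(f;Q)+\sup_Q\limsup_{|x|\to\infty}O(f;Q+x),$$
$$\Gamma(f)=\inf\Big\{t>0:\ \sup_Q\big\langle e^{|f-\langle f\rangle_Q|/t}\big\rangle_Q<\infty\Big\}.$$

**Theorem E (distances).** *With constants depending only on $n$,*
$$\operatorname{dist}_{\rm BMO}(f,\mathrm{XMO})\approx\Delta(f),\qquad\operatorname{dist}_{\rm BMO}(f,\mathrm{MMO})\approx\Delta(f)+\Gamma(f).$$
*In particular, $\mathrm{MMO}=\mathrm{XMO}\cap\overline{L^\infty}^{\,\rm BMO}$. Equivalently, $f\in\mathrm{MMO}$ if and only if (V1) and (V2) hold and*
$$\sup_Q\big\langle|f-\langle f\rangle_Q|^q\big\rangle_Q^{1/q}=o(q)\qquad(q\to\infty).$$

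The case $\Delta(f)=0$ of the first formula is the characterization of XMO in [TXYY]. The last statement answers the second problem.

## 2. Preliminaries

We use the following published results.

**(F1)** [LOPTT] For every datum, $w,v_1,\dots,v_m\in A_\infty$, and $\mathcal M\vec f(x)=\sup_{Q\ni x}\prod_i\langle|f_i|\rangle_Q$ is bounded from $\prod X_i$ to $Y$. Recall that an $A_\infty$ weight is doubling, satisfies a reverse Hölder inequality and has logarithm in BMO. Moreover, a subset of a cube with small relative weighted measure has small relative Lebesgue measure.

**(F2)** Every CZO $T$ is admissible [LMS, CR, LN]. For $b\in\mathrm{CMO}$, $[b,T]_j$ is compact on every datum [COY, Theorem 5.1].

**(F3)** [CM, GT] A Coifman–Meyer multiplier is a CZO, and $\|T_\sigma\|_{W_0}\lesssim\sum_{|\alpha|\le N}C_\alpha$ for some $N=N(m,n)$. Its kernel is $K_\sigma(x-y_1,\dots,x-y_m)$, where $K_\sigma=\check\sigma$ off the origin and $|\partial^\alpha K_\sigma(u)|\lesssim_\alpha|u|^{-mn-|\alpha|}$.

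**(F4)** (Multilinear Stein–Weiss interpolation; see [COY, §3].) Let $S$ be admissible and $0<\theta<1$. Suppose that, for each $i$, the pair $(1/p_i,\ \log w_i^{1/p_i})$ of $W$ is the convex combination, with coefficients $\theta$ and $1-\theta$, of the corresponding pairs of $W'$ and $W''$. Then
$$\|S\|_W\le\|S\|_{W'}^\theta\|S\|_{W''}^{1-\theta}.\tag{2}$$

**(F5)** [U] A function $u\in\mathrm{BMO}$ lies in CMO if and only if $u\in\mathcal X$ and $\sup_{\ell(Q)\ge a}O(u;Q)\to0$ as $a\to\infty$.

**(F6)** (John–Strömberg [St].) For a suitable $\gamma=\gamma(n)>0$, put
$$O^*(b;Q)=\inf\{\lambda\ge0:\ |\{x\in Q:|b(x)-c|>\lambda\}|\le\gamma|Q|\text{ for some }c\in\mathbb C\}.$$
Then every measurable $b$ satisfies $O(b;Q)\le C_n\sup_{Q'\subset Q}O^*(b;Q')$. In particular, $b\in L^1(Q)$ if the right side is finite.

**(F7)** (Garnett–Jones [GJ].) $\operatorname{dist}_{\rm BMO}(f,L^\infty)\approx\Gamma(f)$, with constants depending only on $n$.

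**Conventions.** We usually omit $j$, so that $[b,T]=bT-Tb$. Admissible operators extend from $L_c^\infty\cap X_i$ to $X_i$, and truncation shows that the extensions for different data agree. For a CZO, the kernel representation persists for compactly supported $f_i\in X_i$, because $X_i\subset L^1_{\rm loc}$. For measurable $b$, we first define $[b,T]$ on the dense class where $f_j$ vanishes outside some set $\{|b|\le N\}$. Boundedness and compactness refer to its extension.

Throughout, $\varphi\in C_c^\infty(B_1)$ is nonnegative with integral $1$. For $u\in(\mathbb R^n)^m$ we write $\rho(u)=\sum_i|u_i|$.

The quantity $\|\cdot\|_W^{\min(1,p)}$ is subadditive. Compact operators form a closed subspace, which is stable under $S\mapsto uSv$ for bounded $u,v$. Finite nets and absolute continuity of the integral give
$$S\text{ compact and }|E_k\cap B_R|\to0\text{ for every }R\quad\Longrightarrow\quad\|1_{E_k}S\|_W\to0.\tag{3}$$

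**Lemma 1.** *For each datum $W$ there are $r,C>0$ with the following property. Suppose $|1/s_i-1/p_i|\le r$, the $h_i$ are real with $\|h_i\|_{\rm BMO}\le r$, and $u_i^{1/s_i}=w_i^{1/p_i}e^{h_i}$. Then $(\vec s,\vec u)$ is a datum and $[(\vec s,\vec u)]\le C$.*

*Consequently, for any data $W,W'$ there are a datum $W''$ and $\theta\in(0,1)$ such that (2) holds for every admissible $S$.*

*Proof.* Put $\omega_i=w_i^{1/p_i}$, $\omega=\prod\omega_i$ and $\|g\|_{q,Q}=\langle|g|^q\rangle_Q^{1/q}$. We must bound
$$\|\omega e^{\sum h_i}\|_{s,Q}\prod_i\|\omega_i^{-1}e^{-h_i}\|_{s_i',Q},\qquad 1/s=\sum_i1/s_i .$$
This expression is unchanged by adding constants to the $h_i$, so assume $\langle h_i\rangle_Q=0$. By (F1), there is $\kappa>1$ with
$$\|\omega\|_{\kappa^2p,Q}\lesssim\|\omega\|_{p,Q},\qquad\|\omega_i^{-1}\|_{\kappa^2p_i',Q}\lesssim\|\omega_i^{-1}\|_{p_i',Q}.$$
For small $r$ we have $s\le\kappa p$ and $s_i'\le\kappa p_i'$. Hölder's inequality then bounds the expression by $C[W]$ times normalized norms of the exponentials, with fixed finite exponents. For small $r$ these norms are bounded by the John–Nirenberg inequality.

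For the last assertion, solve the relations in (F4) for $W''$, as in [HL, COY]. If $\nu_i$ is the analogue of $\omega_i$ for $W'$, the solution has $h_i=\frac\theta{1-\theta}\log(\omega_i/\nu_i)$, and $s_i\to p_i$ as $\theta\to0$. The logarithms lie in BMO by (F1), so the first assertion applies for small $\theta$. ∎

## 3. Proof of Theorem A

The passage from bounded to unbounded symbols rests on one observation: if $b\in\mathcal B$ is real, then $e^{\mathrm itb}\in\mathcal A$ for real $t$. We combine it with the conjugation method of Coifman, Rochberg and Weiss [CRW], arranged to work also for $p<1$.

**Lemma 2.** *Let $T$ be admissible and $b\in\mathrm{BMO}$. Then $\|[b,T]\|_W\lesssim\|b\|_{\rm BMO}$. If $b$ is real, then*
$$\Big\|\frac{e^{\mathrm itb}Te^{-\mathrm itb}-T}{\mathrm it}-[b,T]\Big\|_W\to0\qquad(t\to0,\ t\in\mathbb R).$$

*Proof.* We may assume that $b$ is real and $\|b\|_{\rm BMO}=r$, with $r$ from Lemma 1. Apply that lemma with $\vec s=\vec p$, $h_j=(\operatorname{Re}z)b$ and the other $h_i$ zero. It gives $\|e^{zb}Te^{-zb}\|_W\le M$ for $|z|\le1$, with $M$ independent of $b$.

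Take unit vectors $f_i\in X_i$, with $f_j$ vanishing outside $\{|b|\le N\}$, and put $g_k=(Tb^k)\vec f$. Since $\|g_k\|_Y\le MN^k$, the series $\sum_k(2N)^{-kp}|g_k|^p$ converges a.e. Hence
$$F(z,x)=e^{zb(x)}\sum_{k\ge0}\frac{(-z)^k}{k!}g_k(x)$$
is entire in $z$ for a.e. $x$. For each $z$ it equals $(e^{zb}Te^{-zb})\vec f$ a.e., and $\partial_zF(0,\cdot)=[b,T]\vec f$.

Let $H(x)=\max_{|z|\le1/2}|F(z,x)|$. Since $|F|^p$ is subharmonic, $H(x)^p$ is at most three times the mean of $|F(\cdot,x)|^p$ on the unit circle. Thus $\|H\|_Y\le3^{1/p}M$. Cauchy's estimates give
$$|\partial_zF(0,\cdot)|\le2H,\qquad|F(z,\cdot)-F(0,\cdot)-z\,\partial_zF(0,\cdot)|\le8|z|^2H\quad(|z|\le1/4).$$
Both assertions follow. ∎

The next lemma adapts the level-set argument of [ST], with Khintchine's inequality in place of orthogonality.

**Lemma 3.** *Let $|a|\le1$, $N\in\mathbb N$ and $E\subset B_R^c$. Suppose that $|a(x)-a(y)|\le1/N$ whenever $x\in E$ and $|x-y|<R$. Then*
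$$\|1_E[a,T]\|_W\le C_p\|T\|_W/N+C_{p,N}\,\eta_W(R).$$

*Proof.* We may assume that $a$ is real. For $|k|\le N$ let $G_k=\{k/N\le a<(k+1)/N\}$, and put $a'=\sum_k(k/N)1_{G_k}$. Then $\|[a-a',T]\|_W\lesssim\|T\|_W/N$, and
$$1_E[a',T]=\sum_{k,l}\frac{k-l}N\,1_{E\cap G_k}T1_{G_l}.$$
If $|k-l|\ge2$, then $\operatorname{dist}(E\cap G_k,G_l\cup\{0\})\ge R$. These terms contribute at most $C_{p,N}\eta_W(R)$.

Applied to $\vec f$, the sum of the terms with $|k-l|=1$ is pointwise at most
$$\frac2N\Big(\sum_l|(T1_{G_l})\vec f|^2\Big)^{1/2}.$$
Multiplication by $\sum_l\pm1_{G_l}$ is an isometry of $X_j$. So Khintchine's inequality bounds the $Y$-norm of this square function by $C_p\|T\|_W\prod\|f_i\|_{X_i}$. ∎

**(c) ⇒ (b).** Let $a\in\mathcal A$ with $|a|\le1$. For fixed $N$ and $R$, Lemma 3 applies to $E=B_L^c$ once $L$ is large. Letting $L$, then $R$, then $N$ tend to infinity, we get $\|1_{B_L^c}[a,T]\|_W\to0$. For $\phi\in C_c^\infty$, the operator
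$$\phi[a,T]=[\phi a,T]-[\phi,T]a$$
is compact. Taking $0\le\phi\le1$ with $\phi=1$ on $B_L$, we see that $[a,T]$ is a limit of compact operators.

**(b) ⇔ (a).** Assume (b), and let $b\in\mathcal B\cap\mathrm{BMO}$ be real. Since $e^{\mathrm itb}\in\mathcal A$, the operator
$$e^{\mathrm itb}Te^{-\mathrm itb}-T=[e^{\mathrm itb},T]e^{-\mathrm itb}$$
is compact for real $t$. By Lemma 2, $[b,T]$ is compact. Linearity, density and the bound in Lemma 2 give (a). The converse is trivial.

**(b) ⇒ (c).** Only quasi-locality needs proof. Suppose that $\eta_W(R)>2d>0$ for all $R$. We claim that for every $L$ there are bounded sets $E,F\subset B_L^c$ with
$$\operatorname{dist}(E,F)\ge L,\qquad\|1_ET1_F\|_W>d .$$

Choose $\phi\in C_c^\infty$ equal to $1$ on $B_L$, and $R\ge L$ with $\operatorname{supp}\phi\subset B_R$. Take $E,F$ as in the definition of $\eta_W(R)$ with $\|1_ET1_F\|_W>2d$. The operator
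$$1_ET1_{F\cap B_L}=-1_E[\phi,T]1_{F\cap B_L}$$
has norm at most $\|1_{B_R^c}[\phi,T]\|_W$, which tends to $0$ by (3). So $\|1_ET1_{F\setminus B_L}\|_W>d$ if $R$ is large. Intersecting both sets with a large ball preserves this strict inequality, and proves the claim.

Apply the claim inductively to obtain $E_k,F_k$, using
$$L=5k+\sup\{|x|:\ x\in E_l\cup F_l,\ l<k\}$$
(and $L=5$ for $k=1$). Put $a_k=1_{E_k+B_k}*k^{-n}\varphi(\cdot/k)$. Then $a_k=1$ on $E_k$, $a_k$ is supported within distance $2k$ of $E_k$, and $|\partial^\alpha a_k|\lesssim_\alpha k^{-|\alpha|}$. The supports are compact and disjoint, tend to infinity, and miss every $F_l$.

Therefore $a=\sum a_k\in\mathcal A$, and $1_{E_k}[a,T]1_{F_k}=1_{E_k}T1_{F_k}$ has norm greater than $d$ for all $k$. This contradicts (3).

**Independence of $W$.** Lemma 1, applied to $S=1_ET1_F$, gives $\eta_W(R)\le\eta_{W'}(R)^\theta\|T\|_{W''}^{1-\theta}$.

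**Independence of the slot.** Let the CZO $T$ be quasi-local in slot $j$, and let $i\ne j$. We work on $W_0$; the symbols $\eta$ and $uTv$ still refer to slot $j$. Let $R\ge L$ and $\operatorname{dist}(E,F\cup\{0\})\ge R$. Let $f_1,\dots,f_m$ be compactly supported unit vectors, with $f_i$ vanishing off $F$. Summing over a grid of cubes of side $L$, write
$$1_ET\vec f=\sum_Q(1_{E\cap Q}T1_{(3Q)^c})\vec f+\sum_Q(1_{E\cap Q}T1_{3Q})\vec f.$$

Split the grid into $3^n$ families $\mathcal F$ such that $\{3Q:Q\in\mathcal F\}$ tiles $\mathbb R^n$. Form a random set $\Lambda\subset\mathcal F$ by selecting each cube independently with probability $1/2$. Put
$$E_\Lambda=E\cap\bigcup_{Q\in\Lambda}Q,\qquad F_\Lambda=\bigcup_{Q\in\mathcal F\setminus\Lambda}3Q .$$
The part of the first sum belonging to $\mathcal F$ equals $4\,\mathbb E\,(1_{E_\Lambda}T1_{F_\Lambda})\vec f$. Its $L^2$ norm is therefore at most $4\eta_{W_0}(L)$.

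By the kernel representation, the second sum is pointwise at most
$$C\int_{|u_j|\le2\sqrt nL,\ |u_i|\ge R}\rho(u)^{-mn}\prod_l|f_l(x-u_l)|\,du.$$
By the inequalities of Minkowski and Hölder, its $L^2$ norm is at most $C(L/R)^n$. Thus
$$\|1_ET\vec f\|_2\le4\cdot3^n\eta_{W_0}(L)+C(L/R)^n .$$
Letting $R\to\infty$ and then $L\to\infty$ proves quasi-locality in slot $i$.

Finally, the first condition in (c) holds for every CZO by (F2). This proves Theorem A. ∎

## 4. Proof of Theorem B

**Lemma 4.** $\mathcal X=\mathrm{CMO}+\mathcal B$.

*Proof.* The inclusion $\supset$ follows from (F5). Let $b\in\mathcal X$ and $g=b*\varphi$. For $\alpha\ne0$, the function $\partial^\alpha\varphi$ has mean zero, so
$$|\partial^\alpha g(x)|\lesssim_\alpha O(b;x+[-1,1]^n)\to0 .$$
Hence $g\in\mathcal B$ and $u=b-g\in\mathcal X$. Moreover,
$$\int_{x+[-1,1]^n}|u|\lesssim O(b;x+[-2,2]^n),$$
so the left side is bounded and vanishes at infinity. It follows that $\sup_{\ell(Q)\ge a}\langle|u|\rangle_Q$ is finite for each $a>0$ and tends to $0$ as $a\to\infty$. Together with (V1), this gives $u\in\mathrm{BMO}$. Then (F5) gives $u\in\mathrm{CMO}$. ∎

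**Lemma 5.** *Let $T$ be a CZO, $b$ continuous, and $f_i\in X_i$ compactly supported unit vectors. Let $Q$ range over a grid of side $t$. Then $[b,T]\vec f=U+V$, where, for every measurable $E$,*
$$\|1_EU\|_Y\le C_{n,p}\|T\|_W\sup_{Q\cap E\ne\emptyset}\operatorname{diam}b(3Q),$$
$$|V(x)|\le\int_{\rho\ge t}|b(x)-b(y_j)|\,|K(x,\vec y)|\prod_i|f_i(y_i)|\,d\vec y .$$

*Proof.* Put $U=\sum_Q1_Q[b,T](f_11_{3Q},\dots,f_m1_{3Q})$. In each term we may subtract from $b$ its value at the centre of $Q$. The first bound then follows from Hölder's inequality in the form
$$\sum_Q\prod_i\|f_i1_{3Q}\|_{X_i}^p\le\prod_i\Big(\sum_Q\|f_i1_{3Q}\|_{X_i}^{p_i}\Big)^{p/p_i}=3^n .$$
On $Q$, the remainder is a sum of terms in which at least one input is cut off to $(3Q)^c$. Each term has the kernel representation, and their regions of integration are disjoint subsets of $\{\rho\ge t\}$. ∎

For $T\in\mathrm{CZ}(\varepsilon)$ and $k\ge0$ we have
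$$\int_{2^k\le\rho<2^{k+1}}|K|\prod_i|f_i(y_i)|\,d\vec y\lesssim\varepsilon(2^k)\,\mathcal M\vec f(x).\tag{4}$$
The two integral conditions in Theorem B are equivalent to $\sum\varepsilon(2^k)<\infty$ and $\sum2^k\varepsilon(2^k)<\infty$, respectively.

**Sufficiency in (i).** By (4) and (F1), $\eta_W(2^l)\lesssim\sum_{k\ge l}\varepsilon(2^k)\to0$. Apply Theorem A.

**Sufficiency in (ii).** By Lemma 4 and (F2), we may assume that $b\in\mathcal B$ and $b(0)=0$. Apply Lemma 5 with $t=1$. By (4), $|V|\lesssim\vartheta\,\mathcal M\vec f$, where
$$\vartheta(x)=\sum_{k\ge0}2^k\varepsilon(2^k)\sup_{B(x,2^{k+1})}|\nabla b| .$$
This function is bounded, and it vanishes at infinity by dominated convergence. Likewise, $\operatorname{diam}b(3Q)$ is bounded and tends to $0$ as $Q$ tends to infinity. Hence $[b,T]$ is bounded and $\|1_{B_L^c}[b,T]\|_W\to0$.

It remains to show that $1_{B_L}[b,T]$ is compact. Let $2^l\ge L\ge1$, and take $\phi\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ on $B_{2^{l+1}}$. Then
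$$1_{B_L}[b,T]-1_{B_L}[\phi b,T]=-1_{B_L}T\,(1-\phi)b .$$
If $x\in B_L$ and $|y_j|\ge2^{l+1}$, then $\rho\ge|y_j|/2\ge2^l$ and $|b(y_j)|\lesssim\rho$. By (4), the right side has norm at most $C\sum_{k\ge l}2^k\varepsilon(2^k)$, which tends to $0$. Since $[\phi b,T]$ is compact, so is $1_{B_L}[b,T]$.

**Sharpness in (i).** Fix a nonnegative $\psi\in C_c^\infty(\mathbb R^{mn})$ of integral $1$, supported in
$$\{1/2<\rho(u)<1,\ u_j^1>1/4\},$$
where $u_j^1$ is the first coordinate of $u_j$. Put $\psi_k=2^{-kmn}\psi(2^{-k}\cdot)$.

Suppose $\sum\varepsilon(2^k)=\infty$. We may assume $\varepsilon(t)\to0$. Otherwise $\mathrm{CZ}(\varepsilon)$ contains every CZO, and we use $1/\log(e+t)$ instead. Choose $c_k=\pm\varepsilon(2^k)$ so that the partial sums $s_l=\sum_{k=1}^lc_k$ are bounded but do not converge. Put
$$\sigma(\xi)=\sum_{k\ge1}c_k\widehat\psi(2^k\xi),\qquad l(\xi)=\#\{k\ge1:2^k|\xi|\le1\}.$$
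Since $\widehat\psi(0)=1$,
$$|\sigma(\xi)-s_{l(\xi)}|\lesssim\sum_{k\ge1}|c_k|\min\{2^k|\xi|,(2^k|\xi|)^{-1}\}.$$
The right side is bounded, and it tends to $0$ as $\xi\to0$ because $c_k\to0$. So $\sigma$ is bounded and has no limit at $0$. For $\alpha\ne0$,
$$|\partial^\alpha\sigma(\xi)|\lesssim_\alpha\sum_k2^{k|\alpha|}(1+2^k|\xi|)^{-|\alpha|-1}\lesssim_\alpha|\xi|^{-|\alpha|}.$$

Thus $\sigma$ is a Coifman–Meyer symbol. Its series converges boundedly, so $K_\sigma=\sum c_k\psi_k$ and $T_\sigma\in\mathrm{CZ}(\varepsilon)$. The conclusion follows from Theorem D(i), whose proof uses only the sufficiency part of Theorem B(i).

**Sharpness in (ii).** By the preceding example we may assume $\sum\varepsilon(2^k)<\infty$, while $S_l=\sum_{k=1}^l2^k\varepsilon(2^k)\to\infty$. Multilinear convolution with the integrable kernel $\sum_{k\ge1}\varepsilon(2^k)\psi_k$ defines an operator $T\in\mathrm{CZ}(\varepsilon)$.

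Take $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi(x)=x^1$ on $B_2$, and put
$$b(x)=\sum_{l\ge1}S_l^{-1/2}\,2^l\chi\big(2^{-l}(x-x_l)\big),$$
with centres $x_l$ chosen so that the supports are disjoint and tend to infinity. Then $b\in\mathcal B$.

Let every $f_i$ equal $1_{B(x_l,2^{l+1})}$. For $x\in B(x_l,2^l)$ and $y_j\in B(x_l,2^{l+1})$, we have $b(x)-b(y_j)=S_l^{-1/2}(x-y_j)^1$. So the integrand defining $[b,T]\vec f(x)$ is nonnegative, and the terms $k\le l$ give
$$[b,T]\vec f(x)\ge S_l^{-1/2}\sum_{k=1}^l\varepsilon(2^k)\,2^k/4=S_l^{1/2}/4 .$$
Hence $[b,T]$ is not even bounded on $W_0$. ∎

## 5. Proof of Theorem C(i)

As in [U, H], we test where the kernel is nearly constant. The error will be absorbed pointwise. This allows complex symbols and $p<1$, and requires no integrability of $b$.

**Lemma 6.** *Let $T$ be a CZO, and let $b$ be measurable with $[b,T]$ bounded on $W$. Let $Q_0,\dots,Q_m$ be closed cubes of side $\ell$, with no point common to all, contained in a cube $Q^*$ of side $A\ell$. Suppose that $|K-\kappa|\le|\kappa|/6$ on $Q_0\times\dots\times Q_m$, for a constant $\kappa\ne0$. Then*
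$$O^*(b;Q_0)+O^*(b;Q_j)\le C_{A,W}\,\beta,\qquad\beta=\frac{\|1_{Q_0}[b,T]\|_W}{|\kappa|\,\ell^{mn}} .$$

*Proof.* Let $0<\tau<1/2$. Put $G_i=Q_i$ for $i\ne j$, and $G_j=Q_j\cap\{|b|\le N\}$, with $N$ so large that $v_j(Q_j\setminus G_j)\le\tau v_j(Q_j)$. Let $f_i=v_i1_{G_i}/v_i(G_i)$. These functions have integral $1$, and $\|f_i\|_{X_i}=v_i(G_i)^{-1/p_i'}$. Put
$$d\mu=f_j\,dy,\qquad c=\int b\,d\mu,\qquad\alpha=\int|b-c|\,d\mu .$$
For bounded $g$, let $U_g=\kappa^{-1}([b,T]g)\vec f$. For a.e. $x\in Q_0$, the kernel representation gives
$$\Big|U_g(x)-\int(b(x)-b(y))g(y)\,d\mu(y)\Big|\le\tfrac16\|g\|_\infty\big(|b(x)-c|+\alpha\big).$$

For $g=1$ the integral is $b(x)-c$. Next choose $u$ with $|u|=1$ and $(b-c)u=|b-c|$, and take $g=u-\int u\,d\mu$. Then $\|g\|_\infty\le2$ and the integral is $-\alpha$. Adding the two estimates gives
$$|b(x)-c|+\alpha\le2\big(|U_1(x)|+|U_g(x)|\big).\tag{5}$$

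We have $w^{1/p}\prod v_i^{1/p_i'}=1$ and $1/p+\sum1/p_i'=m$. Doubling and Hölder's inequality therefore give
$$w(Q_0)^{1/p}\prod_iv_i(G_i)^{1/p_i'}\gtrsim_{A,W}w(Q^*)^{1/p}\prod_iv_i(Q^*)^{1/p_i'}\ge|Q^*|^m\ge\ell^{mn}.$$
Taking the normalized $L^p(Q_0,w)$ norm in (5), we obtain
$$\Big(\frac1{w(Q_0)}\int_{Q_0}|b-c|^pw\Big)^{1/p}+\alpha\lesssim_{A,W}\beta .$$

By Chebyshev's inequality, for a suitable $C=C(A,W,\tau)$ the set $\{|b-c|>C\beta\}$ has relative $w$-measure at most $\tau$ in $Q_0$, and relative $v_j$-measure at most $2\tau$ in $Q_j$. By (F1), its relative Lebesgue measure in both cubes is at most $\gamma$ if $\tau=\tau(W)$ is small. ∎

Now let $T$ be locally nondegenerate and $[b,T]$ compact. Let $A$ be a large constant, put $\ell_0=r_0/A$, and let $Q$ be a closed cube with centre $z$ and side $\ell\le\ell_0$.

Choose $(x,\vec y)$ from the nondegeneracy condition with $r=A\ell$, and put $\kappa=K(x,\vec y)$. The size bound forces $r\le\rho(x,\vec y)\lesssim r$. Let $Q_0,\dots,Q_m$ be the cubes of side $\ell$ centred at $x,y_1,\dots,y_m$. Then $Q$ is $Q_0$ or $Q_j$.

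For large $A$, on the product of these cubes we have $\rho\ge r/2$ and $|K-\kappa|\lesssim A^{-\delta}r^{-mn}$. Fix $A$, depending only on $T$, so that $|K-\kappa|\le|\kappa|/6$. Since $|\kappa|\ell^{mn}\ge c_0A^{-mn}$, Lemma 6 gives
$$O^*(b;Q)\lesssim\|1_{A'Q}[b,T]\|_W$$
for a fixed dilation factor $A'\ge1$. If $Q'\subset Q$, then $A'Q'\subset A'Q$. So (F6) yields $b\in L^1_{\rm loc}$ and
$$O(b;Q)\lesssim\|1_{A'Q}[b,T]\|_W\qquad(\ell(Q)\le\ell_0).$$
By (3), $b$ satisfies (V1), and also (V2) for cubes of side $\ell_0$.

Divide a cube $P$ of side $N\ell_0/2$ into cubes of side $\ell_0/2$. Any two neighbours lie in a common cube of side $\ell_0$. Comparing averages along chains of neighbours gives
$$O(b;P)\le C_N\sup\{O(b;Q):\ \ell(Q)=\ell_0,\ Q\cap P\ne\emptyset\}.$$
Every cube lies in such a $P$, so (V2) holds for all cubes. ∎

## 6. Proofs of Theorem D and Theorem C(ii), (iii)

### 6.1. Two auxiliary facts

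For $R>0$, $L\ge1$ and unit vectors $f_i\in L^{2m}$, we have
$$\Big\|\int_{\rho\ge L}\big(1_{B_R}(x)+1_{B_R}(y_j)\big)\rho^{-mn}\prod_i|f_i(y_i)|\,d\vec y\,\Big\|_{L^2(dx)}\le C_RL^{-n/2}.\tag{6}$$
To see this, let $A_sf(x)$ be the average of $|f|$ on $B(x,2s)$. The region $s\le\rho<2s$ contributes at most a constant times
$$1_{B_R}\prod_iA_sf_i+A_s(1_{B_R}f_j)\prod_{i\ne j}A_sf_i .$$
By Hölder's and Young's inequalities,
$$\|A_sf_i\|_\infty\lesssim s^{-n/(2m)},\qquad\|A_sf_i\|_{2m}\le1,\qquad\|A_s(1_{B_R}f_j)\|_{2m}\le C_Rs^{-n(1-1/(2m))}.$$
So the contribution has $L^2$ norm at most $C_Rs^{-n/2}$ for $s\ge1$. Summing over $s=2^kL$ proves (6).

**Lemma 7.** *Let $T$ be a CZO. Let $\phi_k\in C_c^\infty$ have locally finite supports, with $|\phi_k|\le1$ and $\|[\phi_k,T]\|_{W_0}\le2^{-k}$. If $|c_k|\le k$ and $b=\sum c_k\phi_k$, then $[b,T]$ is compact on every datum.*

*Proof.* The operators $[\phi_k,T]$ are compact and uniformly bounded on each datum. Lemma 1 gives $\|[\phi_k,T]\|_W\lesssim2^{-\theta k}$, so $\sum c_k[\phi_k,T]$ converges in norm. For compactly supported $f_j$, the sum agrees pointwise with $[b,T]\vec f$. ∎

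### 6.2. Proof of Theorem D(i)

By Theorem A, we must show that $T_\sigma$ is quasi-local on $W_0$ exactly when $\sigma$ has a limit at $0$.

Suppose $\sigma(\xi)\to c$ as $\xi\to0$. On $1\le|\xi|\le2$, the functions $\sigma(\lambda\,\cdot)-c$ are bounded in every $C^N$ and tend uniformly to $0$ as $\lambda\to0$. By the Arzelà–Ascoli theorem, all their derivatives tend uniformly to $0$ as well. That is, $|\xi|^{|\alpha|}\partial^\alpha(\sigma-c)(\xi)\to0$ as $\xi\to0$.

Take $\chi\in C_c^\infty(\mathbb R^{mn})$ equal to $1$ near $0$, and put $\tau_\lambda=(\sigma-c)\chi(\cdot/\lambda)$. By (F3), $\|T_{\tau_\lambda}\|_{W_0}\to0$ as $\lambda\to0$. The symbol $\sigma-\tau_\lambda$ is smooth at $0$, and its derivatives of order greater than $mn$ are integrable. Its kernel therefore decays rapidly, and its multiplier is quasi-local by Section 4. Norm limits of quasi-local operators are quasi-local, so $T_\sigma$ is quasi-local.

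Conversely, suppose that $T_\sigma$ is quasi-local, and hence quasi-local in every slot. Fix any slot $j$. For $\zeta\in\mathbb R^n$ put $e_\zeta(x)=e^{\mathrm i\zeta\cdot x}$ and
$$S_\zeta=e_{-\zeta}T_\sigma e_\zeta-T_\sigma=-e_{-\zeta}[e_\zeta,T_\sigma].$$
This is the multiplier with symbol $\tau(\xi)=\sigma(\xi_1,\dots,\xi_j+\zeta,\dots,\xi_m)-\sigma(\xi)$. Translating all inputs to infinity shows that $\|S_\zeta\|_{W_0}=\|1_{B_R^c}S_\zeta\|_{W_0}$. If $|\zeta|\le1/(NR)$, Lemma 3 bounds this by $C/N+C_N\eta_{W_0}(R)$. Hence $\|S_\zeta\|_{W_0}\to0$ as $\zeta\to0$.

Let $\xi$ be a point of continuity of $\tau$, let $g$ be a Gaussian, and put $f_i(x)=e_{\xi_i}(x)g(tx)$. Then
$$|S_\zeta\vec f(x)|=|T_{\tau(\xi+t\,\cdot)}(g,\dots,g)(tx)| ,$$
and $T_{\tau(\xi+t\,\cdot)}(g,\dots,g)\to\tau(\xi)g^m$ pointwise as $t\to0$. Scaling and Fatou's lemma give $|\tau(\xi)|\le\|S_\zeta\|_{W_0}$.

Moving one slot at a time, we conclude that $\|\sigma(\cdot+h)-\sigma\|_\infty\to0$ as $h\to0$ in $\mathbb R^{mn}$. Since $\sigma$ is continuous off the origin, it satisfies the Cauchy criterion at the origin. ∎

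### 6.3. Proof of Theorem D(ii)

The kernel of $\sigma_k=\sigma(\lambda_k\,\cdot)$ is $K_k(u)=\lambda_k^{-mn}K_\sigma(u/\lambda_k)$. The symbols $\sigma_k$ and the kernels $K_k$ satisfy their derivative bounds uniformly in $k$.

Suppose first that $T_\sigma$ is not locally nondegenerate. By translation invariance, there are $r_k\to0$ with
$$d_k=r_k^{mn}\sup_{\rho(u)\ge r_k}|K_\sigma(u)|\to0 .$$
Choose $A_k\to\infty$ so slowly that $A_kr_k\to0$ and $A_k^{mn}d_k\to0$, and put $\lambda_k=1/(A_kr_k)$. Then $\lambda_k\to\infty$, and $|K_k|\le A_k^{mn}d_k$ on $\{\rho\ge1/A_k\}$.

By Arzelà–Ascoli, a subsequence of $\sigma_k$ converges boundedly, and locally uniformly off $0$. The inverse Fourier transform of the limit is supported at the origin. The limit is therefore a bounded polynomial, hence a constant. Consequently, if no sequence of dilates converges to a constant, then $T_\sigma$ is locally nondegenerate. Theorem C(i) then gives $\mathcal K\subset\mathcal X\cap\mathrm{BMO}=\mathrm{XMO}$.

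Conversely, suppose that $\sigma_k$ tends pointwise to a constant, with $1\le\lambda_k\to\infty$. Then $K_k\to0$ off the origin as distributions. By the uniform derivative bounds, the convergence is locally uniform there.

Fix a nonzero $\phi\in C_c^\infty(B_1)$ with $|\phi|\le1$. By dilation, $\|T_{\sigma_k}\|_{W_0}=\|T_\sigma\|_{W_0}$. Lemma 5 and (6) give, for $0<t<1<L$,
$$\|[\phi,T_{\sigma_k}]\|_{W_0}\lesssim t+\int_{t\le\rho(u)\le L}|K_k(u)|\,du+L^{-n/2}.$$
So these norms tend to $0$. Passing to a subsequence, we may assume that they are at most $2^{-k}$.

Put $x_k=(3k,0,\dots,0)$ and $\phi_k=\phi(\lambda_k(\cdot-x_k))$. By translation and dilation,
$$\|[\phi_k,T_\sigma]\|_{W_0}=\|[\phi,T_{\sigma_k}]\|_{W_0}\le2^{-k}.$$
By Lemma 7, the bounded function $b=\sum\phi_k$ belongs to $\mathcal K$. Its mean oscillation on $x_k+\lambda_k^{-1}[-1,1]^n$ is a positive constant. Hence (V1) fails and $b\notin\mathrm{XMO}$. ∎

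### 6.4. Proof of Theorem C(ii)

One direction is Theorem A. Suppose that $[b,T]$ is compact on $W$ for every quasi-local CZO. Applying Theorem C(i) to the multiplier (1) gives $b\in\mathcal X$. It remains to show that $b\in\mathrm{BMO}$.

Suppose not. By (F6), $O^*(b;Q)$ is unbounded. By Chebyshev's inequality and Lemma 4, $O^*(b;Q)\le O(b;Q)/\gamma\lesssim1+\ell(Q)$. So there are cubes $P_k$ with $O^*(b;P_k)\ge4^k$ whose sides $\ell_k$ grow as fast as we wish.

Let $\mathbf e=(1,0,\dots,0)\in\mathbb R^n$. Choose $\Psi\in C_c^\infty(\mathbb R^{mn}\setminus\{0\})$ equal to $1$ on $(3\mathbf e+[-1,1]^n)^m$. We may assume that the terms of
$$K(u)=\sum_k2^{-k}\ell_k^{-mn}\Psi(u/\ell_k)$$
have disjoint supports. Multilinear convolution with this integrable kernel is a CZO $T$. It is quasi-local because $\eta_{W_0}(R)\le\int_{\rho\ge R}|K|$.

Apply Lemma 6 with $Q_0=P_k$, $Q_i=P_k-3\ell_k\mathbf e$ for $i\ge1$, $A=4$ and $\kappa=2^{-k}\ell_k^{-mn}$. It gives $4^k\lesssim2^k\|[b,T]\|_W$ for every $k$, a contradiction. ∎

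### 6.5. Proof of Theorem C(iii)

Let $T$ be a quasi-local CZO, and let $\phi$ and $\mathbf e$ be as above. Put $\phi_k(x)=\phi(4^{-k}x-3\mathbf e)$. These functions are supported in the disjoint cubes $P_k=4^k(3\mathbf e+[-1,1]^n)$, and $\|\nabla\phi_k\|_\infty\to0$.

Fix $N$, $R$ and a slot. For large $k$, Lemma 3 gives
$$\|1_{B_R^c}[\phi_k,T]\|_{W_0}\le C/N+C_N\eta_{W_0}(R).$$
Also $1_{B_R}[\phi_k,T]=-1_{B_R}T\phi_k$ for large $k$, and the norm of this operator tends to $0$ by (6). Hence $\|[\phi_k,T]_j\|_{W_0}\to0$ for every $j$.

Pass to a subsequence along which these norms are at most $2^{-k}$ for all $j$, and relabel. By Lemma 7, the smooth function $b=\sum k\phi_k$ has compact commutators in all slots and on all data. But $O(b;P_k)$ is a fixed positive multiple of $k$, so $b\notin\mathrm{BMO}$. ∎

## 7. Proof of Theorem E

In this section, distances are taken in BMO and implicit constants depend only on $n$. We use balls as well as cubes, since they give equivalent BMO norms.

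**Lower bounds.** The seminorm $\Delta$ is at most $2\|\cdot\|_{\rm BMO}$ and vanishes on $\mathcal B\cap\mathrm{BMO}$. Hence
$$\Delta(f)\le2\operatorname{dist}(f,\mathrm{XMO})\le2\operatorname{dist}(f,\mathrm{MMO}).$$
By (F7), $\Gamma(f)\lesssim\operatorname{dist}(f,L^\infty)\le\operatorname{dist}(f,\mathrm{MMO})$.

**A slowly growing radius.** Let $\lambda>\Delta(f)$. Choose $0<d\le1$ so that $O(f;B(x,t))\lesssim\lambda$ for all $x$ and all $t\le d$. For each $k\ge1$, choose $t_k$ so that the same bound holds when $|x|\ge t_k$ and $t\le(k+1)d$. This is possible because a ball of radius between $d$ and $(k+1)d$ lies in a concentric cube of comparable size whose side is one of finitely many powers of $2$.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ on $B_1$ and to $1$ off $B_2$. We may assume $t_{k+1}\ge2t_k$ and $t_1\ge2\|\nabla\chi\|_\infty$. Put
$$r(x)=d\Big(1+\sum_{k\ge1}\chi(x/t_k)\Big),\qquad D_x=B(x,r(x)).$$
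Then $r=d$ on $B_{t_1}$, and $kd\le r(x)\le(k+1)d$ for $t_k\le|x|<t_{k+1}$. Thus $r$ is smooth, $|\nabla r|\le1/2$, $r(x)\to\infty$, and
$$O(f;B(x,t))\lesssim\lambda\qquad\text{whenever }t\le r(x).\tag{7}$$

**An averaging operator.** Define
$$Pg(x)=\int g(x-r(x)u)\varphi(u)\,du=\int g(y)\,r(x)^{-n}\varphi\Big(\frac{x-y}{r(x)}\Big)\,dy .$$
For $|u|\le1$, the map $x\mapsto x-r(x)u$ is bi-Lipschitz with constants $1/2$ and $3/2$. By a change of variables, composition with it is bounded on BMO, uniformly in $u$. Integrating in $u$ gives
$$\|Pg\|_{\rm BMO}\lesssim\|g\|_{\rm BMO}.\tag{8}$$

The kernel of $P$ is supported in $D_x$ and is $O(r(x)^{-n})$, and its $x$-gradient is $O(r(x)^{-n-1})$. Since $P1=1$, it follows that
$$|Pg(x)-\langle g\rangle_{D_x}|+r(x)|\nabla Pg(x)|\lesssim O(g;D_x).\tag{9}$$
So for $g\in\mathrm{BMO}$, the gradient of $Pg$ is bounded and vanishes at infinity. The mollifications of $Pg$ therefore lie in $\mathcal B$ and converge to it uniformly. Consequently
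$$P(\mathrm{BMO})\subset\mathrm{XMO},\qquad P(L^\infty)\subset\mathrm{MMO}.\tag{10}$$

**The approximation.** We claim that $\|f-Pf\|_{\rm BMO}\lesssim\lambda$. On $D_x$ we have $r\ge r(x)/2$. So (7) and (9) give $|Pf-\langle f\rangle_{D_x}|\lesssim\lambda$ throughout $D_x$. Hence
$$O(f-Pf;B(x,t))\lesssim\lambda\quad(t\le r(x)),\qquad\int_{D_x}|f-Pf|\lesssim\lambda|D_x| .$$

Now let $B=B(x,t)$ with $t>r(x)$. Then $r\le3t/2$ on $B$. By Vitali's lemma, $B$ is covered by balls $D_{y_k}$ with $y_k\in B$ such that the balls $\frac15D_{y_k}$ are disjoint. These smaller balls lie in $2B$. Thus
$$\int_B|f-Pf|\lesssim\lambda\sum_k|D_{y_k}|\lesssim\lambda|B| ,$$
which proves the claim.

**Upper bounds.** By the claim and (10), $\operatorname{dist}(f,\mathrm{XMO})\lesssim\lambda$. For any $g\in L^\infty$, (8) and (10) give
$$\operatorname{dist}(f,\mathrm{MMO})\le\|f-Pf\|_{\rm BMO}+\|P(f-g)\|_{\rm BMO}\lesssim\lambda+\|f-g\|_{\rm BMO}.$$
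Let $\lambda$ decrease to $\Delta(f)$, take the infimum over $g$, and use (F7). This proves both distance formulas.

Finally, $\Gamma(f)=0$ is equivalent to the stated $o(q)$ condition. One direction follows from $s^q\le(qt/e)^qe^{s/t}$ for $s\ge0$. The other follows by expanding the exponential and using $q!\ge(q/e)^q$. ∎

**Remark.** The characterization of MMO considered in [TXYY, Remark 2.6] requires the oscillation to tend to zero uniformly over all cubes far from the origin. That condition is not necessary. The function $\sin\log(1+|x|^2)$ belongs to $\mathcal A$, but its mean oscillation on $e^{\pi k}[1,2]^n$ tends to $O(\sin\log|x|^2;[1,2]^n)>0$.
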